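\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nul}{null}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Unit distances with directions in a group of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of differences among $n$ points of the plane that lie in a
multiplicative group of finite rank, with the sharp order of magnitude in every
rank. For unit distances with rational angles this order is $n\log n$.
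\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the unit distance problem of Erd\H os \cite{Erdos} with
restricted directions. Let $\Gamma$ be a subgroup of $\CC^\times$. Call a pair
$\{x,y\}\subset\CC$ an {\it edge} if $x-y\in\pm\Gamma$, and let $u_\Gamma(n)$ be
the largest number of edges spanned by $n$ points. When $\Gamma$ is the unit
circle, this is the function of Erd\H os. When $\Gamma$ is the group $\mu$ of all
roots of unity, it counts unit distances with {\it rational angles}. The
{\it rank} of $\Gamma$ is $\dim_\QQ(\Gamma\otimes\QQ)$, so $\mu$ has rank $0$.

The bound $n^{1+o(1)}$ conjectured by Erd\H os is now known to fail for the full
circle \cite{Disproof}, but it holds in finite rank. Schwartz, Solymosi and de
Zeeuw \cite{SSZ} deduced from a theorem of Mann \cite{Mann} that
$$
u_\mu(n)\le n^{1+6/\sqrt{\log n}}
$$
for large $n$. Schwartz \cite{Schwartz} used the Subspace Theorem to prove
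$u_\Gamma(n)\le n^{1+\varepsilon}$ for large $n$ in any finite rank. We know of
no better upper bounds; see \cite{CurrierSolymosi} for a recent account, and
\cite{Ruzsa} for the graphs defined by groups of $S$-units. Our main result gives
the true order.

\begin{theorem}\label{thm:main}
Let $\Gamma\le\CC^\times$ have finite rank $r$. As $n\to\infty$, one has
$$
u_\Gamma(n)\ll_\Gamma
\begin{cases}
n\log n&\text{ if }r=0,\\
n\log n\,\log\log\log n&\text{ if }r=1,\\
n(\log n)^r&\text{ if }r\ge2.
\end{cases}
$$
If $\mu\subseteq\Gamma\subseteq\Qbar^\times$, then in each case $u_\Gamma(n)$ has
exactly this order of magnitude.
\end{theorem}

For rational angles there is an asymptotic formula. We also sharpen the bounds of
\cite{SSZ} on rational distances.

\begin{theorem}\label{thm:rational}
\begin{enumerate}
\item[(i)] There is a constant $c\ge1/\log3$ with $u_\mu(n)\sim c\,n\log n$.
\item[(ii)] Suppose that $X\subset\CC$ has $n$ points, at most $k$ on any line,
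where $2\le k\le n$. Put $t=\lfloor\log n/\log k\rfloor+1$. Then $X$ has
$O(nkt\log\log(t+16))$ pairs with rational distance and rational angle.
\end{enumerate}
\end{theorem}

\noindent
For $k=n^\alpha$, part (ii) gives $O_\alpha(n^{1+\alpha})$. The bound in
\cite{SSZ} for $\alpha<1/2$ was $n^{1+\alpha+6/\sqrt{\log n}}$.

\begin{example}
The numbers $\gamma_1=(3+4i)/5$ and $\gamma_2=(5+12i)/13$ lie on the unit circle
and are multiplicatively independent. Hence the largest number of unit distances
has the following order, according to the angles allowed:
$$
\begin{array}{ll}
\QQ\pi& n\log n,\\
\QQ\pi+\ZZ\arctan\frac43& n\log n\,\log\log\log n,\\[2pt]
\QQ\pi+\ZZ\arctan\frac43+\ZZ\arctan\frac{12}5\qquad& n(\log n)^2.
\end{array}
$$
To see where the triple logarithm comes from, take the $mk$ directions
$\zeta\gamma_1^a$ with $\zeta^m=1$ and $0\le a<k$. They fit in a lattice box of
dimension at most $2\phi(m)$ whose side is exponential in $k$. The degree is then
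about $mk$ while $\log n$ is about $\phi(m)k$, and $m/\phi(m)$ can be as large as
a constant times $\log\log m$.
\end{example}

Our treatment of roots of unity rests on the idea behind the work of Martin and
Reiner \cite{MartinReiner} and Musiker and Reiner \cite{MusikerReiner}. For
squarefree $m$, the $m$th roots of unity are the facets of a complete
multipartite complex, and their linear relations are its coboundaries. In those
papers, the complements of spanning trees give bases of the cyclotomic field.
Linearly independent directions support only $O(n\log n)$ edges; see \cite{HP},
and see \cite{ABS} for the method of splitting directions into independent sets.
However, a basis has density $\phi(m)/m$, which can be arbitrarily small. We use
the same complex to find much denser sets of facets that support no short
coboundary, or no coboundary with small coefficients.

Section~\ref{sec:complex} recalls the complex, and Sections~\ref{sec:girth}
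and~\ref{sec:small} construct these two kinds of sets. Section~\ref{sec:paths}
turns such sets into bounds for edges. Section~\ref{sec:fg} treats finitely
generated groups, using linear forms in logarithms. Section~\ref{sec:proofs}
proves the two theorems, and Section~\ref{sec:questions} lists what they leave
open.

\section{Roots of unity and the complete $d$-partite complex}\label{sec:complex}

Let $\mu_m$ be the group of $m$th roots of unity. For squarefree
$m=p_1\cdots p_d$, each $\zeta\in\mu_m$ factors uniquely as $\prod_{p|m}\zeta_p$
with $\zeta_p\in\mu_p$. This identifies $\mu_m$ with the set of facets of the
join $\mu_{p_1}*\cdots*\mu_{p_d}$. For a cochain $f:\mu_m\to\QQ$, put
$\val f=\sum_\zeta f(\zeta)\zeta$, and call $f$ a {\it relation} if $\val f=0$.

Write $m=pm'$. For $c\in\mu_p$, the {\it floor} $f_c:\mu_{m'}\to\QQ$ is given by
$f_c(\xi)=f(c\xi)$. The floors $T_c\subseteq\mu_{m'}$ of a set $T\subseteq\mu_m$
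are defined likewise; we borrow the term from Ramsey and Graham \cite{RG}. Since
$1+x+\cdots+x^{p-1}$ is irreducible over $\QQ(\mu_{m'})$,
\begin{equation}\label{eq:floor}
f\text{ is a relation}\quad\Longleftrightarrow\quad
\val f_c\text{ does not depend on }c.
\end{equation}

An {\it octahedron} is a set $\prod_p\{a_p,b_p\}$ with $a_p\ne b_p$ in $\mu_p$.
It supports the cycle $\bigotimes_p(\mathbf 1_{a_p}-\mathbf 1_{b_p})$. These
cycles span the space of top cycles, which is
$\bigotimes_p\{g\in\QQ^{\mu_p}:\sum g=0\}$.

\begin{proposition}[\cite{MartinReiner,MusikerReiner}]\label{prop:dual}
Let $m$ be squarefree.
\begin{enumerate}
\item[(i)] The relations are the cochains orthogonal to all top cycles, that is,
the coboundaries.
\item[(ii)] The primitive $m$th roots of unity form a $\ZZ$-basis of
$\ZZ[\mu_m]$. In this basis, every element of $\mu_m$ has coordinates in
$\{0,\pm1\}$.
\end{enumerate}
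\end{proposition}
\begin{proof}
By \eqref{eq:floor}, $f$ is a relation if and only if every $f_a-f_b$ is one, so
(i) follows by induction on $d$. For (ii), replace each factor $\zeta_p=1$ by
minus the sum of the other elements of $\mu_p$. This shows that the $\phi(m)$
primitive roots span $\ZZ[\mu_m]$, which has rank $\phi(m)$.
\end{proof}

The next observation lets us set aside small primes and prime powers.

\begin{proposition}\label{prop:lift}
Let $K$ be a number field, and let $z\ge2$ be at least as large as every prime
ramified in $K$. Given any $m$, let $m_0$ be the product of the primes $p>z$
dividing $m$.
\begin{enumerate}
\item[(i)] A subset of $\mu_{m_0}$ that is linearly independent over $\QQ$ is
linearly independent over $K$.
\item[(ii)] There is a set $E\subseteq\mu_m$, linearly independent over
$K(\mu_{m_0})$, with $|E|\gg_K m/(m_0\log z)$.
\end{enumerate}
\end{proposition}
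\begin{proof}
The field $K\cap\QQ(\mu_{m_0})$ is unramified at every prime, so it is $\QQ$.
As $\QQ(\mu_{m_0})$ is Galois over $\QQ$, this gives (i). For (ii), take a power
basis of $K(\mu_m)$ over $K(\mu_{m_0})$. Its size is at least
$$
\frac{\phi(m)}{[K:\QQ]\,\phi(m_0)}\ge
\frac{m}{[K:\QQ]\,m_0}\prod_{p\le z}\Bigl(1-\frac1p\Bigr),
$$
and Mertens' theorem applies.
\end{proof}

\section{Sets of facets with no short relation}\label{sec:girth}

The aim of this section is the following result.

\begin{theorem}\label{thm:girth}
Let $K$ be a number field. For all positive integers $m$ and $t$, there is a set
$S\subseteq\mu_m$ with $|S|\gg_K m/\log\log(t+16)$ in which any $t$ or fewer
elements are linearly independent over $K$.
\end{theorem}

Until the end of its proof, $z\ge2$ is an integer and $m$ is squarefree, with all
prime factors greater than $z$. For $T\subseteq\mu_m$, let $\nul T$ be the
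dimension of the space of relations supported on $T$. A {\it circuit} is a
minimal set with $\nul T>0$. Let $\dist(\zeta,\xi)$ be the number of primes $p$
with $\zeta_p\ne\xi_p$.

\begin{proposition}\label{prop:nullity}
Every nonempty $T\subseteq\mu_m$ has $\nul T\le|T|\log_2|T|/z$.
\end{proposition}
\begin{proof}
Induct on $d$, the case $d=0$ being clear. Let $T_b$ be a smallest floor. If a
relation vanishes on floor $b$, then all its floors are relations by
\eqref{eq:floor}. Hence $\nul T\le|T_b|+\sum_c\nul T_c$. At least $p-1\ge z$
floors have size at most $|T|/2$, so
$$
z|T_b|\le\sum_c|T_c|\log_2\frac{|T|}{|T_c|}.
$$
Adding the inductive bounds $z\nul T_c\le|T_c|\log_2|T_c|$ gives the result.
\end{proof}

The next count adapts the contraction argument of Karger and Stein \cite{KS},
which was extended to linear codes in \cite{KPS}.

\begin{proposition}\label{prop:karger}
A set $U\subseteq\mu_m$ with $|U|\le u$ contains at most $u^{4s\log_2u/z}$
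circuits of size $s$.
\end{proposition}
\begin{proof}
Put $\varepsilon=\log_2u/z$ and $b=\varepsilon s$, so that
$\nul T\le\varepsilon|T|$ for all $T\subseteq U$. We may assume that a circuit of
size $s$ exists, and then $b\ge1$. We claim that a set $T\subseteq U$ of nullity
$\kappa$ contains at most
$$
u^{2b}\prod_{2b<i\le\kappa}(1-b/i)^{-1}
$$
such circuits. The relation carried by a circuit is determined, up to scaling,
by its vanishing at $\kappa-1$ suitable elements of $T$. This proves the claim
for $\kappa\le2b$.

For $\kappa>2b$, we may assume that each element of $T$ lies in some circuit of
$T$. Deleting a uniformly random element then lowers the nullity by one. It
destroys a given circuit of size $s$ with probability $s/|T|\le b/\kappa$, and
the claim follows by induction. Finally, the product is at most
$\exp(2b\sum_{2\le i\le u}1/i)\le u^{2b}$.
\end{proof}

To apply this, we need to confine a short circuit to a small set $U$.

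\begin{proposition}\label{prop:local}
Let $T$ be a circuit with at most $t$ elements, and put $R=\lceil2\log_2t\rceil$.
\begin{enumerate}
\item[(i)] Each $\zeta\in T$ is within distance $R$ of at least $z/2$ elements of $T$.
\item[(ii)] Any two elements of $T$ are joined within $T$ by steps of length at most $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\sf Proof of (i).} By Proposition~\ref{prop:dual}(i), every octahedron through
$\zeta$ contains a second element of $T$. A uniformly random octahedron through
$\zeta$ contains $\xi$ with probability at most $z^{-\dist(\zeta,\xi)}$. So these
probabilities sum to at least $1$ over $\xi\in T\setminus\{\zeta\}$. The terms at
distance greater than $R$ contribute at most $t2^{-R}\le1/2$, and each other
term is at most $1/z$.

\smallskip\noindent
{\sf Proof of (ii).} We prove a weighted statement by induction on $d$. Let the
elements of $A,B\subseteq\mu_m$ carry integers $e(\cdot)\ge0$, with total weight
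$\sum_A2^{e}+\sum_B2^{e}\le t$, and suppose that
$$
\dist(\zeta,\xi)+e(\zeta)+e(\xi)>2\log_2t\qquad(\zeta\in A,\ \xi\in B).
$$
We claim that the $\QQ$-spans of $A$ and $B$ in $\CC$ meet only in $0$. Taking
$e=0$ then gives (ii).

For $d=0$, one of $A,B$ must be empty. For $d>0$, let $b$ be a floor of least
total weight, and let $c\ne b$. Put $A'=A_c\cup A_b$ and $B'=B_c\cup B_b$, raising
$e$ by one on the elements that come from floor $b$. If an element occurs twice,
keep either value. The total weight is still at most $t$, because $p\ge3$. The
displayed condition also persists, since a distance drops only for a pair from
different floors, and then only by one.

Now suppose $\val f=\val g$, with $f$ supported on $A$ and $g$ on $B$. By
\eqref{eq:floor}, $\val(f_c-f_b)=\val(g_c-g_b)$, and this number is $0$ by
induction. As $c$ was arbitrary, $\val f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
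We may assume that $t$ is large in terms of $K$. Put $z=\lceil(\log t)^5\rceil$,
and suppose first that $m$ is as above.

We count the circuits $T$ of size $s\le t$ that contain $1$. For a prime $p>t$,
some floor of $T$ is empty, so $T$ lies in one floor by \eqref{eq:floor}. Thus
only primes $p\le t$ are involved, and within the group they generate, a ball of
radius $5R$ has at most $t^{10R}$ elements. Put $u=t^{10R+1}$.

Let $Y\subseteq T$ be a maximal set that contains $1$ and has all distances
greater than $2R$. The balls of radius $R$ about its points are disjoint, so
$|Y|\le2s/z$ by Proposition~\ref{prop:local}(i). By part (ii), $Y$ can be listed,
starting from $1$, with each point within $5R$ of an earlier one. There are
therefore at most $u^{2s/z}$ choices for $Y$. Given $Y$, the circuit $T$ lies in
the union of the balls of radius $2R$ about its points, a set of size at most
$u$. By Proposition~\ref{prop:karger}, the number of circuits is at most
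$$
u^{(2+4\log_2u)s/z}\le2^s,
$$
since $(\log u)^2=O((\log t)^4)=o(z)$. By rotation, the same bound holds for
circuits through any given element.

Choose each element of $\mu_m$ independently with probability $1/8$. Then remove
every element lying in a chosen circuit of size at most $t$. The expected density
of what remains is at least
$$
\frac18-\sum_{s\ge2}2^s8^{-s}=\frac1{24}.
$$

For general $m$, apply this to the integer $m_0$ of Proposition~\ref{prop:lift}
to get $S_0\subseteq\mu_{m_0}$, and take $S=ES_0$.
\end{proof}

\section{Sets of facets with no small relation}\label{sec:small}

For rank $0$ we need constant density, but may restrict the coefficients. Sets of
roots of unity with this kind of restricted independence were studied in \cite{RG}.

\begin{proposition}\label{prop:small}
For every $m$, there is a set $S\subseteq\mu_m$ with $|S|\gg m$ that supports no
nonzero relation with coefficients in $\{0,\pm1,\pm2\}$.
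\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lift} with $K=\QQ$, we may assume that $m$ is squarefree
and that its prime factors exceed a large absolute constant $z$.

For a lattice $L$, put $\vartheta(L)=\sum_{v\in L}e^{-\|v\|^2}$. By Poisson
summation, translating $L$ cannot increase this sum; see \cite{Banaszczyk}. Hence
$\vartheta(L)\le\vartheta(L')\vartheta(\pi L)$ whenever $L'$ is a primitive
sublattice and $\pi$ is the orthogonal projection onto $(L')^\perp$. Since
$\log\vartheta(\ZZ b)\le2/\|b\|^2$, iteration gives
\begin{equation}\label{eq:GS}
\log\vartheta(L)\le2\sum_i\|b_i^*\|^{-2},
\end{equation}
where the $b_i^*$ are the Gram--Schmidt vectors of any basis of $L$.

Let $L_m\subset\ZZ^{\mu_m}$ be the lattice of integer relations, and let
$\Lambda_m$ be the orthogonal projection of $\ZZ^{\mu_m}$ to the space of real
top cycles. By Proposition~\ref{prop:dual}, the primitive roots give a basis of
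$\Lambda_m$. Its Gram matrix is the Kronecker product, over $q|m$, of the
matrices $I-J/q$ of size $q-1$, where $J$ is the all-ones matrix. The leading
minors of $I-J/q$ are $1-j/q$, so its squared Gram--Schmidt lengths are $k/(k+1)$
for $1\le k\le q-1$. With $H_j$ the $j$th harmonic number, the basis of
$\Lambda_m$ therefore has
$$
\sum_i\|b_i^*\|^{-2}=\prod_{q|m}(q-1+H_{q-1}).
$$

Let $p$ be the largest prime factor of $m=pm'$. By \eqref{eq:floor}, $L_m$
contains $L_{m'}^{\oplus p}$ as a primitive sublattice, and projecting it away
leaves the vectors $(v,\ldots,v)$ with $v\in\Lambda_{m'}$. So \eqref{eq:GS} yields
$$
\frac{\log\vartheta(L_m)}m\le\frac{\log\vartheta(L_{m'})}{m'}
+\frac2{p^2}\prod_{q<p}\Bigl(1+\frac{H_{q-1}-1}q\Bigr).
$$
Since $H_{q-1}-1\le\log q-2/5$, Mertens' theorems show that the last term is
$O(p^{-1}(\log p)^{-2/5})$. This is summable over primes. For large $z$ we
conclude that $\log\vartheta(L_m)\le e^{-6}m$.

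We finish with an extraction argument of the kind used by Pisier \cite{Pisier}.
Form $W\subseteq\mu_m$ by choosing each element independently with probability
$e^{-5}$. Let $f$ be a relation on $W$, possibly zero, with coefficients in
$\{0,\pm1,\pm2\}$ and with largest support. Then $S=W\setminus\supp f$ supports
no nonzero relation of this kind. Summing over all such relations $g$ on $\mu_m$
gives
$$
\mathbb E\,e^{|\supp f|}\le\sum_ge^{-4|\supp g|}\le\vartheta(L_m).
$$
By Jensen's inequality, $\mathbb E|S|\ge(e^{-5}-e^{-6})m$.
\end{proof}

\section{Counting paths}\label{sec:paths}

In this section $X\subset\CC$ has $n$ points and $t$ is a positive integer. The
strategy of counting paths is that of \cite{SSZ}.

\begin{proposition}\label{prop:paths}
Fix a family of disjoint subsets of $\CC$, called colours. Suppose that a sum of
$t$ elements of distinct colours determines its terms up to order. If each
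$x\in X$ has at least $4t$ colours $U$ with $|(x+U)\cap X|\ge k/3$, then
$n\ge k^t$.
\end{proposition}
\begin{proof}
From a fixed point there are at least $(3t\cdot k/3)^t$ walks in $X$ with $t$
steps of distinct colours. At most $t!\le t^t$ of them share an endpoint.
\end{proof}

\begin{corollary}\label{cor:edges}
Let $3^t>n$. Suppose that $W\subset\CC$ has no nontrivial relation with at most
$2t$ terms and coefficients in $\{\pm1,\pm2\}$. Then fewer than $8tn$ pairs in
$X$ have difference in $\pm W$.
\end{corollary}
\begin{proof}
Otherwise some subgraph has minimum degree at least $8t$. Apply
Proposition~\ref{prop:paths} to it, with colours $\{\pm w\}$ and $k=3$.
\end{proof}

For a subfield $K\subset\CC$, call $x+Kw$ a {\it $K$-line} with direction $w$.

\begin{corollary}\label{cor:lines}
Let $k\ge2$ and $k^t>n$. Suppose that any $2t$ or fewer elements of $W$ are
linearly independent over $K$. If $\mathcal L$ is a family of $K$-lines with
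directions in $W$, each containing at least $k$ points of $X$, then
$\sum_{\ell\in\mathcal L}|\ell\cap X|<8tn$.
\end{corollary}
\begin{proof}
Repeatedly delete any point lying on fewer than $4t$ surviving lines, and any
line on which at most half of the original points survive. Deleting points
destroys fewer than $4tn$ incidences, and deleting lines destroys at most half of
all incidences. So if the bound fails, some points survive. Each lies on at least
$4t$ lines that contain at least $k/3$ other surviving points. This contradicts
Proposition~\ref{prop:paths}, with colours $K^\times w$.
\end{proof}

\section{Finitely generated groups}\label{sec:fg}

\begin{theorem}\label{thm:fg}
Let $K$ be a number field, and let $\Gamma\le K^\times$ be finitely generated of
rank $r\ge2$. Then any set $X\subset K$ of $n\ge2$ points spans
$O_{K,\Gamma}(n(\log n)^r)$ edges.
\end{theorem}

The idea is that, for a given absolute value, each point has only $\log_2n$
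scales at which the ball around it doubles. Using $r$ absolute values gives each
point at most $(\log_2n)^r$ special size vectors. Few edges have a size vector
close to a special one at an endpoint, and we charge the other edges to the
growth of certain connected components.

\subsection{Two arithmetic estimates}
We may assume that $-1\in\Gamma$. The letter $C$ denotes constants depending only
on $K$ and $\Gamma$. Let $V$ be a finite set of places, including the archimedean
ones, outside which $\Gamma$ consists of units. Normalize each $|\cdot|_w$ to
extend a standard absolute value on $\QQ$. By the $S$-unit theorem, there are
$w_1,\ldots,w_r\in V$ such that the map
$$
\lambda(z)=(\log|z|_{w_1},\ldots,\log|z|_{w_r})
$$
sends $\Gamma$ onto a lattice in $\RR^r$, with finite kernel. We use the maximum
norm on $\RR^r$. For $\gamma\in\Gamma$, the product formula gives
$$
\|\lambda(\gamma)\|/C\le\max_{w\in V}\log|\gamma|_w\le C\|\lambda(\gamma)\|.
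$$
We use the following standard consequence of the theory of complex and $p$-adic
linear forms in logarithms \cite[\S3.2]{EG}:
\begin{equation}\label{eq:baker}
\log|1-\gamma|_w\ge-C\log(2+\|\lambda(\gamma)\|)
\qquad(\gamma\in\Gamma\setminus\{1\},\ w\in V).
\end{equation}

\begin{proposition}\label{prop:arith}
Let $\gamma_0\in\Gamma$ and $R\ge1$.
\begin{enumerate}
\item[(i)] If $z\ne0$ is a sum of at most $e^R$ elements $\gamma\in\Gamma$, each
with $\|\lambda(\gamma/\gamma_0)\|\le R$, then
$\bigl|\log|z/\gamma_0|_w\bigr|\le CR$ for all $w\in V$.
\item[(ii)] If $\gamma\ne\gamma'$ lie in $\Gamma$, then
$\max_{w\in V}\log|(\gamma-\gamma')/\gamma_0|_w\ge
\|\lambda(\gamma/\gamma_0)\|/C-C$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), the upper bound is the triangle inequality. The lower bound then follows
from the product formula, since $z/\gamma_0$ is integral outside $V$.

In (ii), we may assume by symmetry that
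$M=\|\lambda(\gamma/\gamma_0)\|\ge\|\lambda(\gamma'/\gamma_0)\|$. Choose $w$ with
$\log|\gamma/\gamma_0|_w\ge M/C$, and apply \eqref{eq:baker} to $\gamma'/\gamma$.
\end{proof}

\subsection{Anchors}
Order $X$ by distance from $x$ in $|\cdot|_{w_i}$, with $x$ itself first. For an
integer $h\ge1$, let $\Sigma_i^h(x)$ consist of the logarithms of the distances
from $x$ to the points in positions $2^h,2^{2h},2^{3h},\ldots$. Put
$$
\Sigma^h(x)=\Sigma_1^h(x)\times\cdots\times\Sigma_r^h(x),\qquad N=n(\log_2n)^r.
$$
Then $\Sigma^h(x)\subseteq\Sigma^1(x)$ and $\sum_x|\Sigma^h(x)|\le N/h^r$. An
{\it anchor} is a pair $(x,\sigma)$ with $\sigma\in\Sigma^1(x)$.

\begin{proposition}\label{prop:scales}
Suppose that $\alpha\le\log|x-y|_{w_i}\le\beta$ for all distinct
$x,y$ in a set $P\subseteq X$, where $\alpha\le\beta$. Then $\Sigma_i^h(x)$ meets
$[\alpha-1,\beta+1]$ for all but at most $2^h-1$ points $x\in P$.
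\end{proposition}
\begin{proof}
The open balls of radius $e^\alpha/2$ about the points of $P$ are disjoint. List
them in order of decreasing size. Suppose that the ball about $x$ contains $b$
points of $X$ and is not among the first $2^h-1$. Then the closed ball of radius
$2e^\beta$ about $x$ contains at least $2^hb$ points, and the interval $(b,2^hb]$
contains a power of $2^h$.
\end{proof}

In particular, for distinct $x,y\in X$,
\begin{equation}\label{eq:sees}
\log|x-y|_{w_i}\text{ is within }1\text{ of }\Sigma_i^1(x)\cup\Sigma_i^1(y).
\end{equation}

For an edge $e=\{x,y\}$, put $\lambda(e)=\lambda(x-y)$. Let
$\sigma_x(e)\in\Sigma^1(x)$ be nearest to $\lambda(e)$ in each coordinate, and
put $a_x(e)=\|\lambda(e)-\sigma_x(e)\|$. Name the endpoints so that
$a_y(e)\le a_x(e)$; call $y$ the {\it tail} and $x$ the {\it head}. Let $i(e)$ be
a coordinate in which the norm $a_x(e)$ is attained.

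Fix an integer $R_0$, large in terms of $K$ and $\Gamma$, and put
$R_{k+1}=R_k^2$. Let $j(e)\le k(e)$ be the least indices with
$$
a_y(e)\le R_{j(e)},\qquad a_x(e)\le R_{k(e)}.
$$
Each anchor accounts for $O(1)$ edges with $j(e)\le10$. We discard these $O(N)$
edges. For the others, \eqref{eq:sees} shows that $\lambda(e)$ and $\sigma_y(e)$
differ by at most $1$ in coordinate $i(e)$.

\begin{proposition}\label{prop:spacing}
Let $e\ne e'$ have the same tail $y$, with $i(e)=i(e')$ and $j(e)\le j(e')$. If
$\|\sigma_y(e)-\sigma_y(e')\|\le R_{j(e)-2}$, then $k(e)\le j(e')-6$.
\end{proposition}
\begin{proof}
Write $i=i(e)$, $j=j(e)$ and $j'=j(e')$, and let $x,x'$ be the heads. The element
$\gamma=(x'-y)/(x-y)\ne1$ has $\|\lambda(\gamma)\|\le3R_{j'}$ and
$|\lambda_i(\gamma)|\le R_{j-2}+2$. By \eqref{eq:baker},
$$
-C\log R_{j'}\le\log|x-x'|_{w_i}-\lambda_i(e)\le R_{j-2}+3.
$$
Applying \eqref{eq:sees} to $x$ and $x'$, we get, for large $R_0$,
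$$
\min\bigl(a_x(e),a_{x'}(e')\bigr)\le2R_{j-2}+6+C\log R_{j'}
\le3R_{j-2}+\tfrac12R_{j'-6}.
$$
The right side is less than $R_{j'-1}<a_{x'}(e')$, so it bounds $a_x(e)$. Since
$a_x(e)>R_{j-1}\ge6R_{j-2}$, this gives $a_x(e)\le R_{j'-6}$.
\end{proof}

\subsection{Nodes and blocks}
Take $L$ greater than every $k(e)$, and choose $\xi$ uniformly in $[0,R_L)^r$.
For $0\le k\le L$, the {\it cells} of level $k$ are the half-open cubes of the
grid $\xi+R_k\ZZ^r$. These partitions are nested. Call $e$ {\it interior} if, for
each $1\le k\le L$, the point $\lambda(e)$ is more than $R_{k-1}$ from the
boundary of its cell of level $k$. This fails with probability at most
$\sum_k2r/R_{k-1}\le1/2$. Fix $\xi$ so that at least half of the edges are
interior, and discard the others.

A {\it node} of level $k$ is a pair $(v,Q)$, where $v\in X$ and $Q$ is a cell of
level $k$ that meets $\Sigma^1(v)$. It {\it holds} the anchors $(v,\sigma)$ with
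$\sigma\in Q$. Its {\it parent} is $(v,Q')$, where $Q'\supset Q$ has level $k+1$.
If $n_k$ is the number of nodes of level $k$, then $N\ge n_0\ge n_1\ge\cdots$.

For $k>k(e)$, the cell $Q$ of level $k$ containing $\lambda(e)$ also contains
$\sigma_x(e)$ and $\sigma_y(e)$. In that case, join $(x,Q)$ to $(y,Q)$. A
{\it block} is a connected component of the resulting graph on the nodes of one
level. All nodes of a block share their cell, and their parents lie in a single
{\it parent block}. Thus if two blocks hold a common anchor, then one equals the
other or is its ancestor. The {\it class} of a block is the integer $g$ such that
the number of anchors it holds lies in $[(4/3)^g,(4/3)^{g+1})$.

{\it Mark} a node of level $k$ in each of the following cases.
\begin{enumerate}
\item[(a)] Either $k\in\{0,L-1,L\}$, or its grandparent has at least two
descendants of level $k-1$.
\item[(b)] Its block has more than $4^k$ nodes.
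\item[(c)] Its block has smaller class than the parent block.
\end{enumerate}

\begin{proposition}\label{prop:marked}
There are $O(N)$ marked nodes.
\end{proposition}
\begin{proof}
For $1\le k\le L-2$, at most $2(n_{k-1}-n_{k+2})$ nodes of level $k$ satisfy (a).
So at most $9N$ nodes satisfy (a) in all. Call the other nodes {\it plain}.

Call $(v,Q)$ {\it $h$-typical} if $Q$ meets $\Sigma^h(v)$. A family of nodes in
which none is an ancestor of another has at most $N/h^r$ members that are
$h$-typical. We also need the following fact.

\smallskip
{\it If $P$ is a set of nodes in a block of level $k$, with graph distances at
most $e^{R_k}$, then all but $r2^h$ of its plain nodes are $h$-typical.}
\smallskip

\noindent
To prove it, we may assume that $|P|\ge2$ and $k\le L-2$. Let $e_0$ be an edge of
the block. By Proposition~\ref{prop:arith}(i),
$\|\lambda(v-v')-\lambda(e_0)\|\le CR_k$ for distinct nodes $(v,Q),(v',Q)$ of
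$P$. Apply Proposition~\ref{prop:scales} in each coordinate. For all but $r2^h$
nodes, it gives $\tau\in\Sigma^h(v)$ within $CR_k+1\le R_{k+1}$ of
$\lambda(e_0)$. Since $e_0$ is interior, $\tau$ lies in the cell of level $k+2$
containing $Q$. If $(v,Q)$ is plain, this forces $\tau\in Q$.

Now consider the plain nodes of level $k$ satisfying (b). In each block
concerned, take a maximal set of centres at graph distances greater than
$2\cdot4^k$, and assign each node to a nearest centre. Each resulting piece has
at least $4^k$ nodes, with graph distances at most $4^{k+1}$. Taking $h=k$, we
find at most
$$
N/k^r+r2^k\cdot N/4^k
$$
such nodes. Since $r\ge2$, the sum over $k\ge1$ is $O(N)$.

Finally, consider the plain nodes satisfying (c) but not (b), in blocks of class
$g$. None of these blocks is an ancestor of another, so they hold disjoint sets
of anchors, and there are at most $(3/4)^gN$ of them. Taking
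$h=\lceil(g+1)/5\rceil$, we find at most
$$
N/h^r+r2^h(3/4)^gN
$$
such nodes. The sum over $g\ge0$ is again $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
The {\it chain} of an edge $e$ with tail $y$ consists of the nodes that hold
$(y,\sigma_y(e))$ at levels $j(e)-2,\ldots,k(e)+1$. We charge each edge to a
marked node.

\smallskip\noindent
{\sf Case 1. The chain contains a marked node.} Charge $e$ to the lowest one,
say $\nu$. By Proposition~\ref{prop:spacing}, at most $r$ chains start at $\nu$.

We claim also that at most $r$ edges charged to $\nu$ have chains passing through
a given child of $\nu$. Otherwise there are two, $e$ and $e'$, with $i(e)=i(e')$
and $j(e)\le j(e')$. The nodes of the chain of $e$ below $\nu$ are unmarked, so
each has exactly one child. Hence the first node of this chain also holds
$(y,\sigma_y(e'))$, and Proposition~\ref{prop:spacing} gives $k(e)\le j(e')-6$.
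This is impossible, because both chains contain $\nu$.

The marked nodes have at most $\sum_k(n_{k-1}-n_k)\le N$ children beyond one
each. By Proposition~\ref{prop:marked}, this case accounts for $O(N)$ edges.

\smallskip\noindent
{\sf Case 2. The chain contains no marked node.} All blocks along the chain then
have the same class $g$. The last of them contains a node at the head $x$ of $e$.
Let $B^*$ be the highest block of class $g$ among this block and its ancestors.
Its nodes are marked by (a) or (c). Charge $e$ to the node of $B^*$ at $x$.

Suppose that two edges $e,e'$ are charged in this way to the same node. They have
the same head $x$ and distinct tails $y,y'$. Say $j(e)\le j(e')=j'$, and let
$B,B'$ be the blocks in which their chains start. Each holds more than three
quarters of the anchors of $B^*$, so they hold a common anchor. Therefore $B'$
contains nodes at both $y$ and $y'$.

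The block $B'$ has level $j'-2$ and at most $4^{j'-2}$ nodes. Let $\gamma_0$ be
the difference along one of its edges. Proposition~\ref{prop:arith}(i) gives
$$
\max_{w\in V}\log|(y-y')/\gamma_0|_w\le CR_{j'-2}.
$$
On the other hand, $\lambda(\gamma_0)$ and $\sigma_{y'}(e')$ both lie in the cell
of $B'$, so $\|\lambda(e')-\lambda(\gamma_0)\|\ge R_{j'-1}-R_{j'-2}$. Since
$y-y'=(x-y')-(x-y)$, this contradicts Proposition~\ref{prop:arith}(ii) for large
$R_0$. Hence this case also accounts for $O(N)$ edges.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rational}}\label{sec:proofs}

We first reduce the upper bounds to a convenient form. Choose a free subgroup
$\Gamma_0\le\Gamma$ of rank $r$, and enlarge $\Gamma$ to the group of all complex
numbers having a positive power in $\Gamma_0$.

We may assume that $\Gamma\subset\Qbar$. Indeed, a finitely generated domain of
characteristic zero has a homomorphism into a number field that is injective on
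its units \cite{GS}. Apply this to the subring of $\CC$ generated by $\Gamma_0$,
and extend the homomorphism to its integral closure in $\CC$, with values in
$\Qbar$. The extension is injective on $\mu$, because $1-\zeta$ divides a nonzero
integer when $\zeta\ne1$. It is therefore injective on $\Gamma$. A graph with $n$
points and $dn$ edges has a connected subgraph of minimum degree at least $d$.
After a translation, this subgraph lies in the integral closure. Its image has at
most $n$ points and still has minimum degree at least $d$, which proves the
reduction.

\begin{proposition}\label{prop:kummer}
There are a number field $K$ and a set $\Theta\subset\Gamma$, linearly
independent over $K(\mu)$, such that $\Gamma=\Theta\mu\Gamma_K$. Here
$\Gamma_K=\Gamma\cap K$ is finitely generated of rank $r$.
\end{proposition}
\begin{proof}
Put $K_0=\QQ(\Gamma_0)$ and $F=K_0(\mu)$. The intersection of $\Gamma$ with any
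number field lies in a group of $S$-units, so it is finitely generated.

Schinzel \cite[Theorem 2]{Schinzel} proved that if $x^M-a$ has abelian Galois
group over $K_0$, then $a^w$ is an $M$th power in $K_0$, where
$w=|\mu\cap K_0|$. It follows that $\gamma^w\in\mu(\Gamma\cap K_0)$ for every
$\gamma\in\Gamma\cap F$. The torsion-free group $(\Gamma\cap F)/\mu$ is thus
finitely generated. Let $K\subset F$ be a number field containing $K_0$ and
representatives of its generators.

Let $\Theta$ be a set of coset representatives for $\Gamma/(\Gamma\cap F)$. Its
elements are eigenvectors of $\mathrm{Gal}(\Qbar/F)$ with distinct characters, so
they are linearly independent over $F=K(\mu)$.
\end{proof}

Now let $X$ have $n$ points, and let $\mathcal L$ be a family of $K$-lines with
directions in $\Theta\mu$, each containing at least $k\ge2$ points of $X$. We
claim that
\begin{equation}\label{eq:incidence}
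\sum_{\ell\in\mathcal L}|\ell\cap X|\ll_K nt\log\log(t+16)
\qquad\text{whenever }k^t>n.
\end{equation}
The directions may be taken in $\Theta\mu_m$ for some $m$. Let $S$ be given by
Theorem~\ref{thm:girth} with $2t$ in place of $t$, and choose $\rho\in\mu_m$
uniformly. Each line has a direction in $W=\Theta\rho S$ with probability at
least $|S|/m$. Corollary~\ref{cor:lines} applies to $W$, and averaging over
$\rho$ gives \eqref{eq:incidence}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Fix an orientation of each edge of $X$. Choose $m$ so that all the resulting
differences lie in $\Theta\mu_m\Gamma_K$ and $\mu\cap K\subseteq\mu_m$.

\smallskip\noindent
{\sf Rank $0$.} Here $\Gamma=\mu$, and we may take $\Theta=\{1\}$. Take $S$ from
Proposition~\ref{prop:small}. Some rotation $W=\rho S$ contains the differences
of at least a fraction $|S|/m\gg1$ of the edges. Apply Corollary~\ref{cor:edges}
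with $t=\lfloor\log_3n\rfloor+1$.

\smallskip\noindent
{\sf Rank $1$.} Let $\gamma$ generate $\Gamma_K$ modulo torsion. Some place has
$|\gamma|_w\ne1$. For a large fixed $J$, the powers of $\gamma^J$ therefore have
no nontrivial relation with coefficients in $\{0,\pm1,\pm2\}$, since the largest
term would dominate at $w$. With $t$ as before, take $S$ from
Theorem~\ref{thm:girth} with $2t$ in place of $t$, and put
$$
W=\Theta\cdot\rho S\cdot\{\gamma^{a+Jb}:b\in\ZZ\}.
$$
For some $\rho\in\mu_m$ and $0\le a<J$, the set $W$ contains the differences of
at least a fraction $|S|/(Jm)\gg1/\log\log\log n$ of the edges. A relation with
at most $2t$ terms in $W$ splits according to the factor from $\Theta$, and then
according to the factor from $S$. So Corollary~\ref{cor:edges} applies.

\smallskip\noindent
{\sf Rank at least $2$.} Each edge lies on a unique $K$-line $\ell$, which has a
direction $w\in\Theta\mu$. The edges on $\ell$ have differences in
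$\Gamma\cap Kw=w\Gamma_K$. By Theorem~\ref{thm:fg}, there are
$O(s(\log s)^r)$ of them, where $s=|\ell\cap X|$. For $i\ge0$, apply
\eqref{eq:incidence} with $t=2^{i+1}+1$ to the lines with
$$
2^{-i-1}\log n<\log s\le2^{-i}\log n.
$$
The total number of edges is then
$$
\ll\sum_{i\ge0}n\,2^i\log(i+3)\,(2^{-i}\log n)^r\ll n(\log n)^r.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
{\sf Proof of (i).} If $X$ and $Y$ have $n_1$ and $n_2$ points, then $X+\zeta Y$
has $n_1n_2$ points for all but finitely many $\zeta\in\mu$. Hence
$$
u_\mu(n_1n_2)\ge n_2u_\mu(n_1)+n_1u_\mu(n_2).
$$
Disjoint translates show that $u_\mu$ is also superadditive. For fixed $n_0\ge2$,
we obtain $u_\mu(n)\ge\lfloor n/n_0^k\rfloor\,kn_0^{k-1}u_\mu(n_0)$. Take
$k=\lfloor\log(n/\log n)/\log n_0\rfloor$. This shows that $u_\mu(n)/(n\log n)$
converges to its supremum over $n\ge2$. The supremum is finite by the upper bound
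just proved, and an equilateral triangle shows that it is at least $1/\log3$.

\smallskip\noindent
{\sf Proof of (ii).} Use \eqref{eq:incidence} with $K=\QQ$ and $\Theta=\{1\}$.
Each pair to be counted lies on a $\QQ$-line with direction in $\mu$. Consider the
lines whose number of points is at least $2$ and lies in $(2^{-i-1}k,2^{-i}k]$.
For these, \eqref{eq:incidence} applies with $(i+2)t$ in place of $t$. They carry
$$
\ll2^{-i}k\cdot n(i+2)t\log\log\bigl((i+2)t+16\bigr)
$$
pairs. Summing over $i\ge0$ gives the result.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Return to the given group, with $\mu\subseteq\Gamma\subseteq\Qbar^\times$. Rank
$0$ is covered by Theorem~\ref{thm:rational}(i). For $r\ge1$, take
multiplicatively independent $\gamma_1,\ldots,\gamma_r\in\Gamma$. Let $K$ be the
field they generate, and choose a positive integer $q$ such that every
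$q\gamma_i$ is integral.

Let $m$ be squarefree and prime to the discriminant of $K$. Multiply an integral
basis of $K$ by the primitive $m$th roots of unity. This gives
$D=[K:\QQ]\phi(m)$ numbers that are linearly independent over $\QQ$. By
Proposition~\ref{prop:dual}(ii), the $mk^r$ distinct numbers
$$
q^{rk}\zeta\gamma_1^{a_1}\cdots\gamma_r^{a_r}
\qquad(\zeta\in\mu_m,\ 0\le a_i<k)
$$
have integer coordinates of size at most $C^k$ in this basis. Here $C\ge2$ is an
integer independent of $m$ and $k$.

Take the box of points with integer coordinates in $[0,2DC^k)$. It has
$n_0=(2DC^k)^D$ points. Translation by any one of the numbers above keeps at
least a fraction $(1-1/(2D))^D\ge1/2$ of them in the box. After scaling by
$q^{-rk}$, the box therefore spans at least $n_0mk^r/4$ edges. Disjoint copies
give
$$
u_\Gamma(n)\ge nmk^r/8\qquad\text{whenever }D(k\log C+\log2D)\le\log n.
$$

For $r\ge2$, take $m=1$ and $k=\lfloor c\log n\rfloor$ with $c$ small. For $r=1$,
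multiply together the primes not dividing the discriminant of $K$, in increasing
order, and let $m$ be the largest such product not exceeding $\sqrt{\log n}$. Take
$k=\lfloor c\log n/\phi(m)\rfloor$. The estimates of Chebyshev and Mertens give
$m/\phi(m)\gg\log\log\log n$, which completes the proof.
\end{proof}

\section{Comparison with earlier bounds, and questions}\label{sec:questions}

The constants in Theorem~\ref{thm:main} depend on $\Gamma$. The weaker bound
$n^{1+\varepsilon}$ of Schwartz \cite{Schwartz} is uniform over all groups of rank
less than $c(\varepsilon)\log n$, and our theorem does not recover that
uniformity.

\begin{question}
Can the implied constant in Theorem~\ref{thm:main} be made to depend only on $r$?
\end{question}

For groups containing transcendental numbers we prove only the upper bound. It
need not be attained: a free group on algebraically independent generators is
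linearly independent over $\QQ$, so Corollary~\ref{cor:edges} gives $O(n\log n)$
in every rank. For linearly independent directions the maximum is known exactly
\cite{HP}, which suggests a last question.

\begin{question}
What is the constant $c$ in Theorem~\ref{thm:rational}(i)?
\end{question}

\end{document}
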